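\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{A Short Proof of the Generalized Data-Sharing Bound for Downlink Cloud Radio Access Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note concerns the generalized data-sharing inner bound of Wang, Wigger, and Zaidi for a downlink cloud radio access network with two cooperating base stations and two users. We give a short, self-contained proof of the full bound. The central processor, the base stations, and the users all follow one rule: each samples from the posterior distribution given the random bin indices it knows. The probability of success is then bounded below by a single product, which we control with Jensen's inequality and one estimate of the expected mass of a bin. The proof needs no typical sets, no covering or packing lemma, and no Fourier--Motzkin elimination. It also handles admissible parameters for which the original construction exceeds the fronthaul capacity.
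\end{abstract}

\section{Introduction}

In the downlink of a cloud radio access network (C-RAN), a central processor holds all the messages but reaches the users only through base stations (BSs), which it feeds over fronthaul links of finite capacity. Zakhour and Gesbert~\cite{ZG} let the BSs share independent parts of the messages. Liu and Kang~\cite{LK} proposed to describe correlated Marton codewords to the BSs instead. Wang, Wigger, and Zaidi~\cite{WWZ} corrected the analysis of that proposal and added common codewords and BS cooperation. Their main result, the \emph{generalized data-sharing (G-DS)} bound \cite[Theorem~1]{WWZ}, allows an arbitrary joint distribution of six auxiliary random variables. Two methods of proof are relevant to it.
\begin{itemize}
\item \emph{Covering and packing:} The proof in~\cite{WWZ} draws six independent codebooks and searches them for a jointly typical tuple. It rests on a variance computation that extends the multivariate covering lemma to non-product index sets, a lemma on the size of dictionaries of typical tuples, seven packing events per user, and a Fourier--Motzkin elimination of seven split rates. Dikshtein, Saeedi Bidokhti, and Shamai~\cite{DSS} follow the same route for three BSs and one user.
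\item \emph{Random binning:} Muramatsu and Miyake~\cite{MM10,MM18} and Yassaee, Aref, and Gohari~\cite{OSRB,NOSRB} use bins of source sequences as codebooks. The analysis in~\cite{OSRB,NOSRB} combines a theorem on the near-uniformity of bin indices, the Slepian--Wolf theorem, and a comparison of two protocols in total variation. We know of no earlier derivation of the G-DS bound by this method.
\end{itemize}

We take the second route and borrow three ideas. Encoders and decoders that sample inside a bin appear in~\cite{NOSRB,MM18}. The analysis of such a decoder through the expected mass of its bin is \cite[Theorem~2]{NOSRB}; the underlying collision count is familiar from Slepian--Wolf coding~\cite{Cover} and from the leftover hash lemma~\cite{ILL}. Applying Jensen's inequality once, to the encoder and all decoders together, is the technique introduced for random codebooks in~\cite{YAG}. No result of these papers is assumed below.

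The contributions of this note are the following:
\begin{enumerate}
\item One estimate, Lemma~\ref{lma:mass}, serves all five nodes. It replaces the covering lemma, the dictionary lemma, and the packing analysis of~\cite{WWZ}. Because it also serves the encoder, the uniformity theorem and the total variation argument of~\cite{OSRB,NOSRB} are not needed either.
\item The fronthaul and cooperation links are handled by giving the two ends of one bit string to the two BSs. No split rates have to be introduced or eliminated.
\item The set of auxiliaries recovered by both BSs is chosen to minimize a submodular function. This makes the construction valid for every choice of parameters that the theorem admits (see Example~\ref{ex:neg}).
\end{enumerate}

Section~\ref{sec:problem} recalls the model. Section~\ref{sec:gds} states the theorem, gives an example, and then presents the code and its analysis. Two lemmas, each with a proof of a few lines, are in the appendices.

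\subsection{Notations}
Logarithms are binary, $[a]:=\{1,\ldots,\lfloor a\rfloor\}$, and $\ind\{\cdot\}$ is an indicator. For an index set $\cS$, we write $A_\cS:=(A_i:i\in\cS)$ and
\[
\Gamma(A_\cS):=\sum_{i\in\cS}H(A_i)-H(A_\cS).
\]
Boldface letters stand for sequences of length $n$, or tuples of such sequences. The symbol $p$ with boldface arguments denotes the i.i.d.\ extension of the single-letter distribution, or one of its marginals or conditionals. An empty tuple has probability one.

\section{Problem Statement}\label{sec:problem}
We use the model of~\cite{WWZ}. The link from the central processor to BS~$k$ has capacity $C_k$, and the link from BS~$j$ to BS~$k$ has capacity $C_{kj}$. The second hop is a memoryless channel $p_{Y_1,Y_2|X_1,X_2}$ with finite alphabets. The messages $M_\ell\in[2^{nR_\ell}]$, $\ell\in\{1,2\}$, are independent and uniform. A code of blocklength $n$ consists of deterministic maps that perform the following steps.
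\begin{enumerate}
\item The central processor maps $(M_1,M_2)$ to $(W_1,W_2)\in[2^{nC_1}]\times[2^{nC_2}]$ and gives $W_k$ to BS~$k$.
\item BS~$j$ maps $W_j$ to $W_{kj}\in[2^{nC_{kj}}]$ and gives it to BS~$k$, $k\ne j$.
\item BS~$k$ maps $(W_k,W_{kj})$ to its channel input $X_k^n$.
\item User~$\ell$ maps $Y_\ell^n$ to an estimate $\hat M_\ell$.
\end{enumerate}
The pair $(R_1,R_2)$ is \emph{achievable} if $\mathbb{P}(\hat M_1=M_1,\hat M_2=M_2)\to1$ along some sequence of codes as $n\to\infty$.

\section{Generalized Data Sharing by Random Binning}\label{sec:gds}

\subsection{Preliminary: Bins as Codebooks}
The following picture motivates the construction. Distribute the length-$n$ sequences of a source $A$ at random over $2^{n(H(A)-r)}$ bins, and announce one bin to everybody. That bin holds roughly $2^{nr}$ likely sequences, so it can act as a codebook of rate $r$. A message is a further bin index, and so is a fronthaul description. Encoding, relaying, and decoding thus become the same task: produce sequences that agree with some given bin indices.

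\subsection{Performance}
The result to be proved reads as follows.

\begin{theorem}[{Wang, Wigger, Zaidi \cite[Theorem 1]{WWZ}}]\label{thm:main}
Let $(U_0,U_1,U_2,V_0,V_1,V_2)$ have any joint pmf on finite alphabets, let $X_k=x_k(U_0,V_0,U_k,V_k)$ for $k\in\{1,2\}$, and let $R_{{\sf u}j},R_{{\sf v}j}\ge0$ for $j\in\{0,1,2\}$. Suppose that
\begin{equation}\label{eq:c1}
\ind\{|\Omega_{\sf u}|=3\}R_1+\ind\{|\Omega_{\sf v}|=3\}R_2<\sum_{i\in\Omega_{\sf u}}R_{{\sf u}i}+\sum_{j\in\Omega_{\sf v}}R_{{\sf v}j}-\Gamma(U_{\Omega_{\sf u}},V_{\Omega_{\sf v}})
\end{equation}
whenever $\Omega_{\sf u},\Omega_{\sf v}\subseteq\{0,1,2\}$ and $|\Omega_{\sf u}|+|\Omega_{\sf v}|\ge2$; that
\begin{align}
\sum_{i\in\Omega}R_{{\sf u}i}&<I(U_\Omega;U_{\Omega^c},Y_1)+\Gamma(U_\Omega),\label{eq:c2}\\
\sum_{j\in\Omega}R_{{\sf v}j}&<I(V_\Omega;V_{\Omega^c},Y_2)+\Gamma(V_\Omega)\label{eq:c3}
\end{align}
whenever $\emptyset\ne\Omega\subseteq\{0,1,2\}$; and that
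\begin{align}
\sum_{j\in\{0,1\}}(R_{{\sf u}j}+R_{{\sf v}j})&<C_1+C_{12}+\Gamma(U_0,V_0,U_1,V_1),\label{eq:c4}\\
\sum_{j\in\{0,2\}}(R_{{\sf u}j}+R_{{\sf v}j})&<C_2+C_{21}+\Gamma(U_0,V_0,U_2,V_2),\label{eq:c5}\\
\sum_{j=0}^2(R_{{\sf u}j}+R_{{\sf v}j})&<C_1+C_2+\Gamma(U_0,V_0,U_1,V_1)+\Gamma(U_0,V_0,U_2,V_2)-\Gamma(U_0,V_0).\label{eq:c6}
\end{align}
Then $(R_1,R_2)$ is achievable.
\end{theorem}

We first rewrite the hypotheses. Put $(A_1,\ldots,A_6):=(U_0,U_1,U_2,V_0,V_1,V_2)$, and call the corresponding auxiliary rates $r_1,\ldots,r_6$. All the inequalities are strict, so after a small increase we may assume that every $r_i$ is positive. The auxiliaries of user~$\ell$ are indexed by $\cJ_\ell$ and those of BS~$k$ by $\cK_k$, where
\[
\cJ_1=\{1,2,3\},\quad \cJ_2=\{4,5,6\},\quad \cK_1=\{1,2,4,5\},\quad \cK_2=\{1,3,4,6\},\quad \cK_0=\cK_1\cap\cK_2.
\]
For $i\in[6]$ and $\cS\subseteq[6]$, define
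\[
s_i:=H(A_i)-r_i,\qquad F(\cS):=H(A_\cS)-\sum_{i\in\cS}s_i=\sum_{i\in\cS}r_i-\Gamma(A_\cS).
\]
Condition~\eqref{eq:c1}, together with $F(\{i\})=r_i>0$, says that
\begin{equation}\label{eq:enc}
\ind\{\cJ_1\subseteq\cS\}R_1+\ind\{\cJ_2\subseteq\cS\}R_2<F(\cS),\qquad\emptyset\ne\cS\subseteq[6].
\end{equation}
The right side of~\eqref{eq:c2} equals $\sum_{i\in\Omega}H(U_i)-H(U_\Omega|U_{\Omega^c},Y_1)$, and similarly for~\eqref{eq:c3}. These two conditions therefore say that
\begin{equation}\label{eq:dec}
H(A_{\cJ_\ell}|A_\cS,Y_\ell)<\sum_{i\in\cJ_\ell\setminus\cS}s_i,\qquad\cS\subsetneq\cJ_\ell,\quad\ell\in\{1,2\}.
\end{equation}
In particular, $F\ge0$ and every $s_i$ is positive. Finally, \eqref{eq:c4}--\eqref{eq:c6} say that
\begin{equation}\label{eq:links}
F(\cK_1)<C_1+C_{12},\quad F(\cK_2)<C_2+C_{21},\quad F(\cK_1)+F(\cK_2)-F(\cK_0)<C_1+C_2.
\end{equation}

\subsection{Example}
Condition~\eqref{eq:links} suggests sending a common description of rate $F(\cK_0)$ and private descriptions of rates $F(\cK_k)-F(\cK_0)$. This is the accounting of~\cite{WWZ}. The next example, which the proof does not use, shows why we depart from it.

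\begin{example}[Negative private rates]\label{ex:neg}
Let $U_0=U_1=U_2$ and $V_0=V_1=V_2$ be two independent fair bits, with $Y_1=X_1=U_0$ and $Y_2=X_2=V_0$. Take all $r_i=0.9$, $R_1=R_2=0.6$, $C_1=C_2=0.75$, and $C_{12}=C_{21}=1$. Then
\[
F(\cS)=\ind\{\cS\cap\cJ_1\ne\emptyset\}+\ind\{\cS\cap\cJ_2\ne\emptyset\}-|\cS|/10,
\]
and \eqref{eq:enc}--\eqref{eq:links} hold. However, $F(\cK_0)=1.8>C_1+C_2$, so the index into the common dictionary of~\cite{WWZ} does not fit through the fronthaul. The sum constraint holds only because each private rate is counted as $-0.2$. The scheme below instead makes all six sequences common, at rate $F([6])=1.4$.
\hfill$\lozenge$
\end{example}

\subsection{Coding Scheme}
We now prove Theorem~\ref{thm:main}. Let $\cT$ minimize $F$ among the sets with $\cK_0\subseteq\cT\subseteq[6]$, and put $\cT_k:=\cT\cup\cK_k$ for $k\in\{1,2\}$. BS~$k$ will recover the sequences indexed by $\cT_k$.

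\emph{Codebook generation:} Write $\ba=(\ba_1,\ldots,\ba_6)$ for a tuple of auxiliary sequences. We use eleven random binnings $\Phi=(\Phi_1,\ldots,\Phi_{11})$. Binning $j$ has a scope $\cE_j\subseteq[6]$ and a rate $s_j\ge0$, as listed below. It assigns to each possible value of $\ba_{\cE_j}$ a uniform index $\Phi_j(\ba_{\cE_j})\in[N_j]$, where $N_j:=\lfloor2^{ns_j}\rfloor$. All these assignments are independent.
\[
\begin{array}{l|l|l|l}
j&\text{scope }\cE_j&\text{rate }s_j&\text{role}\\ \hline
1,\ldots,6&\{j\}&H(A_j)-r_j&\text{codebook for }A_j\\
6+\ell\quad(\ell=1,2)&\cJ_\ell&R_\ell&\text{message of user }\ell\\
9&\cT&F(\cT)&\text{common description}\\
9+k\quad(k=1,2)&\cT_k&F(\cT_k)-F(\cT)+\delta&\text{private description for BS }k
\end{array}
\]
By~\eqref{eq:links} and Lemma~\ref{lma:common} in Appendix~\ref{apdx:common}, we can fix $\delta>0$ so small that
\begin{equation}\label{eq:fit}
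s_9+s_{10}<C_1+C_{12},\qquad s_9+s_{11}<C_2+C_{21},\qquad s_9+s_{10}+s_{11}<C_1+C_2.
\end{equation}
We also draw $B_j\in[N_j]$, $j\in[6]$, uniformly and independently. All nodes know $\Phi$ and $B_1,\ldots,B_6$.

\emph{Sampling rule:} Node $\nu\in\{0,\ldots,4\}$ has a target set $\Omega_\nu$, learns indices $B_j$ for $j\in\cI_\nu$ as described below, and makes an observation $\bz_\nu$:
\[
\begin{array}{l|c|c|c|c}
\text{node}&\nu&\Omega_\nu&\cI_\nu&\bz_\nu\\ \hline
\text{central processor}&0&[6]&[8]&\text{none}\\
\text{BS }k&k&\cT_k&\cT_k\cup\{9,9+k\}&\text{none}\\
\text{user }\ell&2+\ell&\cJ_\ell&\cJ_\ell&\by_\ell
\end{array}
\]
In every row, $\cE_j\subseteq\Omega_\nu$ for all $j\in\cI_\nu$. Using an independent random seed of its own, the node draws a tuple $\ba_{\Omega_\nu}$ with probability proportional to
\begin{equation}\label{eq:rule}
p(\ba_{\Omega_\nu}|\bz_\nu)\,\ind\{\Phi_j(\ba_{\cE_j})=B_j\text{ for all }j\in\cI_\nu\}.
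\end{equation}
If these weights are undefined or all zero, it outputs an arbitrary tuple.

\emph{Central Processor:} It sets $(B_7,B_8):=(M_1,M_2)$, draws $\ba$ by~\eqref{eq:rule}, and computes $B_j:=\Phi_j(\ba_{\cE_j})$ for $j\in\{9,10,11\}$. It writes each of these three indices with $\lceil ns_j\rceil$ bits and concatenates them in the order
\[
B_{10}\,B_9\,B_{11}.
\]
The first $\lfloor nC_1\rfloor$ bits go to BS~1 and the last $\lfloor nC_2\rfloor$ bits go to BS~2 (the whole string, if it is shorter).

\emph{BS:} Let $n$ be large. By the third inequality in~\eqref{eq:fit}, every bit reaches at least one BS. By the first, BS~1 lacks at most $\lfloor nC_{12}\rfloor$ bits of the prefix $B_{10}B_9$. These bits are in fixed positions and BS~2 holds them, so BS~2 forwards them. In the same way, BS~1 completes the suffix $B_9B_{11}$ for BS~2. BS~$k$ then draws a tuple by~\eqref{eq:rule}, applies $x_k$ symbol by symbol to the components indexed by $\cK_k\subseteq\cT_k$, and transmits the result.

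\emph{Decoding:} User~$\ell$ draws $\hat\ba_{\cJ_\ell}$ by~\eqref{eq:rule} and outputs $\hat M_\ell:=\Phi_{6+\ell}(\hat\ba_{\cJ_\ell})$.

\emph{Analysis of Error Probability:} Fix $\ba$ and $\by=(\by_1,\by_2)$ with $p(\ba,\by)>0$. The mass that node $\nu$ assigns to the bin containing $\ba$ is
\begin{equation}\label{eq:Q}
Q_\nu:=\sum_{\ba'_{\Omega_\nu}}p(\ba'_{\Omega_\nu}|\bz_\nu)\,\ind\{\Phi_j(\ba'_{\cE_j})=\Phi_j(\ba_{\cE_j})\text{ for all }j\in\cI_\nu\}>0.
\end{equation}
We normalize it as
\[
L_0:=N_1\cdots N_8\,Q_0,\qquad L_\nu:=\frac{Q_\nu}{p(\ba_{\Omega_\nu}|\bz_\nu)},\quad\nu\in[4].
\]
Consider the event that $B_j=\Phi_j(\ba_{\cE_j})$ for all $j\in[8]$, the central processor draws $\ba$, each BS~$k$ draws $\ba_{\cT_k}$, the channel outputs $\by$, and each user~$\ell$ draws $\ba_{\cJ_\ell}$. On this event both messages are decoded correctly. Multiplying in the order just listed, we find that its probability given $\Phi$ is
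\[
\frac1{N_1\cdots N_8}\cdot\frac{p(\ba)}{Q_0}\cdot\frac1{L_1L_2}\cdot p(\by|\ba)\cdot\frac1{L_3L_4}=\frac{p(\ba,\by)}{L_0L_1L_2L_3L_4}.
\]
Different pairs $(\ba,\by)$ give disjoint events. Moreover, $1/(t_0\cdots t_4)=\exp(-\sum_\nu\ln t_\nu)$ is jointly convex for positive $t_0,\ldots,t_4$. Averaging over $\Phi$ and applying Jensen's inequality, we obtain
\begin{equation}\label{eq:jensen}
\mathbb{P}(\hat M_1=M_1,\hat M_2=M_2)\ge\sum_{\ba,\by}p(\ba,\by)\prod_{\nu=0}^4\frac1{\E_\Phi[L_\nu]}.
\end{equation}

Lemma~\ref{lma:mass} in Appendix~\ref{apdx:mass} bounds $\E_\Phi[Q_\nu]$ by a sum over the sets $\cS\subseteq\Omega_\nu$. We separate the term $\cS=\emptyset$ when $\nu=0$, and the term $\cS=\Omega_\nu$ otherwise:
\begin{align}
\E_\Phi[L_0]&\le1+\sum_{\emptyset\ne\cS\subseteq[6]}p(\ba_\cS)\prod_{j\in[8]:\,\cE_j\subseteq\cS}N_j,\label{eq:L0}\\
\E_\Phi[L_\nu]&\le1+\sum_{\cS\subsetneq\Omega_\nu}\frac{p(\ba_\cS|\bz_\nu)}{p(\ba_{\Omega_\nu}|\bz_\nu)}\prod_{j\in\cI_\nu:\,\cE_j\not\subseteq\cS}\frac1{N_j},\qquad\nu\in[4].\label{eq:Lnu}
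\end{align}
Now let $(\ba,\by)$ be random with the i.i.d.\ law $p$, as in~\eqref{eq:jensen}. By the weak law of large numbers, $\frac1n\log$ of the summand indexed by $\cS$ converges in probability to a constant. This constant is negative at every node.
\begin{itemize}
\item At the central processor, it is $\ind\{\cJ_1\subseteq\cS\}R_1+\ind\{\cJ_2\subseteq\cS\}R_2-F(\cS)$, which is negative by~\eqref{eq:enc}.
\item At user~$\ell$, it is $H(A_{\cJ_\ell}|A_\cS,Y_\ell)-\sum_{i\in\cJ_\ell\setminus\cS}s_i$, which is negative by~\eqref{eq:dec}.
\item At BS~$k$, it is
\[
F(\cT_k)-F(\cS)-s_{9+k}-\ind\{\cT\not\subseteq\cS\}s_9=\ind\{\cT\subseteq\cS\}F(\cT)-F(\cS)-\delta\le-\delta.
\]
The inequality follows from the choice of $\cT$ if $\cT\subseteq\cS$, and from $F\ge0$ otherwise.
\end{itemize}
The number of summands does not depend on $n$, so the right sides of~\eqref{eq:L0} and~\eqref{eq:Lnu} tend to one in probability. Their reciprocals lie in $[0,1]$. By bounded convergence, the probability in~\eqref{eq:jensen} tends to one.

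This probability is an average over $\Phi$, the indices $B_1,\ldots,B_6$, and the five seeds, which together are independent of the messages. For each $n$, fix values of them that do at least as well as the average. This gives deterministic codes as in Section~\ref{sec:problem} and proves Theorem~\ref{thm:main}. \hfill$\blacksquare$

\begin{remark}
The corollaries in~\cite{WWZ} take the auxiliaries in some set $\cC\subseteq[6]$ to be constants of rate zero, with $R_\ell=0$ if $\cJ_\ell\subseteq\cC$. The instances of \eqref{eq:c1}--\eqref{eq:c3} that sum only rates in $\cC$ then read $0<0$ and are understood to be dropped. The proof covers this convention too. Leave those rates at zero, so that $N_i=1$ for $i\in\cC$. Any two tuples agree on $\cC$, so Lemma~\ref{lma:mass} needs only the sets $\cS\supseteq\cC\cap\Omega_\nu$. The term $\cS=\cC$ supplies the $1$ in~\eqref{eq:L0}, and no dropped inequality is used.
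\hfill$\lozenge$
\end{remark}

\appendices

\section{Enlarging the Common Part}\label{apdx:common}
\begin{lemma}\label{lma:common}
We have $F(\cT_k)\le F(\cK_k)$ for $k\in\{1,2\}$, and
\[
F(\cT_1)+F(\cT_2)-F(\cT)\le F(\cK_1)+F(\cK_2)-F(\cK_0).
\]
\end{lemma}
\begin{IEEEproof}
The function $F$ is joint entropy minus an additive function, so it is submodular. Hence
\begin{equation}\label{eq:sub}
F(\cT_k)\le F(\cK_k)+F(\cT)-F(\cT\cap\cK_k).
\end{equation}
Since $\cT\cap\cK_k$ contains $\cK_0$, the choice of $\cT$ gives $F(\cT)\le F(\cT\cap\cK_k)$, which proves the first claim. The sets $\cT\cap\cK_1$ and $\cT\cap\cK_2$ have union $\cT$ and intersection $\cK_0$, so
\[
F(\cT)+F(\cK_0)\le F(\cT\cap\cK_1)+F(\cT\cap\cK_2).
\]
Adding this to the two instances of~\eqref{eq:sub} proves the second claim.
\end{IEEEproof}

\section{Expected Mass of a Random Bin}\label{apdx:mass}
The following is the collision count behind \cite[Theorem~2]{NOSRB}, written for binnings with overlapping scopes.
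\begin{lemma}\label{lma:mass}
For every node $\nu$ and every $(\ba,\by)$ with $p(\ba,\by)>0$, the mass defined in~\eqref{eq:Q} satisfies
\[
\E_\Phi[Q_\nu]\le\sum_{\cS\subseteq\Omega_\nu}p(\ba_\cS|\bz_\nu)\prod_{j\in\cI_\nu:\,\cE_j\not\subseteq\cS}\frac1{N_j}.
\]
\end{lemma}
\begin{IEEEproof}
Group the tuples $\ba'_{\Omega_\nu}$ in~\eqref{eq:Q} according to the set $\cS=\{i\in\Omega_\nu:\ba'_i=\ba_i\}$. The equality $\Phi_j(\ba'_{\cE_j})=\Phi_j(\ba_{\cE_j})$ is certain if $\cE_j\subseteq\cS$ and has probability $1/N_j$ otherwise, independently over $j$. All tuples in the group satisfy $\ba'_\cS=\ba_\cS$, so their total mass is at most $p(\ba_\cS|\bz_\nu)$.
\end{IEEEproof}

\end{document}
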